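\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools,microtype}
\usepackage{hyperref}

\newcommand{\GG}{{\cal G}}
\newcommand{\II}{{\cal I}}
\DeclareMathOperator{\tw}{tw}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{On the treewidth in product structures of bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every planar graph is contained in the strong product $H\boxtimes P\boxtimes K_3$
of a graph~$H$ of treewidth at most three, a path and a triangle.
Dujmovi\'c, Joret, Micek, Morin and Wood asked whether treewidth two is enough
if the triangle may be replaced by a clique whose size depends on the maximum
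degree. We prove that it is not, even for planar graphs of maximum degree three
and arbitrarily large girth. We also construct, for all~$t$ and~$c$, a graph of
maximum degree four that is contained in the product of a graph of treewidth at
most~$t+6$ and a path, but in no product $H\boxtimes P\boxtimes K_c$
where~$H$ has treewidth at most~$t$.
\end{abstract}

A planar graph can be cut into thin pieces that fit together like a graph of
treewidth three. More precisely, Dujmovi\'c \emph{et al.}~\cite{queue} proved
that every planar graph is contained in $H\boxtimes P\boxtimes K_3$ for a
graph~$H$ with $\tw(H)\le 3$ and a path~$P$. This product structure theorem is
the main tool in their proof that planar graphs have bounded queue number, and
it has since been applied to many other problems. The bounds it gives depend on
the treewidth of~$H$, often through an exponent, so one would like this
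treewidth to be as small as possible.

Let us spell out what the statement means. A graph~$G$ is \emph{contained in}
$H\boxtimes P\boxtimes K_c$ for some path~$P$, that is, isomorphic to a subgraph
of this strong product, if and only if there are maps
$\eta\colon V(G)\to V(H)$ and $\lambda\colon V(G)\to\mathbb{Z}$ such that
\begin{itemize}
\item for every edge~$uv$ of~$G$, the vertices~$\eta(u)$ and~$\eta(v)$ are equal
or adjacent, and $|\lambda(u)-\lambda(v)|\le 1$; and
\item each pair $(x,i)$ is equal to $(\eta(v),\lambda(v))$ for at most~$c$
vertices~$v$.
\end{itemize}
The preimages of the vertices of~$H$ are the \emph{parts}. They are thin in the
sense that a ball of radius~$i$ contains at most $c(2i+1)$ vertices of each of
them.

For planar graphs in general, treewidth three cannot be improved, however large
the constant~$c$ is~\cite{queue}. The graphs that show this have maximum degree
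growing with~$c$, and there are good reasons to expect that a bound on the degree
helps. By a theorem in a paper of Ding and Oporowski~\cite{ding}, graphs of
bounded treewidth and bounded degree are contained in $T\boxtimes K_c$ for a
tree~$T$, so in this setting the treewidth drops all the way to one.
Graphs of bounded degree from any proper minor-closed class are contained in the
product of a graph of bounded treewidth and a path~\cite{clustered}, and
Dujmovi\'c, Hickingbotham, Morin and Wood~\cite{three} recently proved that with
a third factor~$K_c$, treewidth three is enough for all these classes.

The closest lower bound is due to Dujmovi\'c, Joret, Micek, Morin and
Wood~\cite{degree}. They constructed planar graphs of maximum degree five for
which, when~$c$ is fixed, $H$ cannot have both bounded treewidth and bounded
degree, and cannot be a tree. They asked about the one remaining value:
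\emph{is every planar graph of maximum degree~$\Delta$ contained in
$H\boxtimes P\boxtimes K_c$ with $\tw(H)\le 2$ and with~$c$ depending only
on~$\Delta$?} In this paper, we answer this question in the negative.

Our starting point is the method that Dvo\v{r}\'ak and Sereni~\cite{fragility}
used to bound fractional fragility rates from below. They give weight~$2^{-i}$ to
the vertices of depth~$i$ in a complete binary tree, so that a set of small
weight has to leave a large piece of the tree intact. They then nest copies of a
construction inside one another, gaining one power in the rate for each unit of
treewidth. Under the same weights, a part has almost no weight below a constant
depth. Hence, if a few parts separate most leaves of a binary tree from
something, then they must do so near the root, and there is room for only
boundedly many disjoint separators of this kind. We descend through a tree
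decomposition of~$H$, as the robber does in the game of Seymour and
Thomas~\cite{game}, and we use nesting to force the separator around us to be
replaced more often than that. One ingredient of the planar construction, a
binary tree with a path through each level, is taken from~\cite{degree}.

In Section~\ref{sec-planar}, we show that for every~$c$ there are planar graphs
of maximum degree three and arbitrarily large girth for which~$H$ must have
treewidth at least three (Theorem~\ref{thm-planar}). Thus the upper bounds
of~\cite{queue} and~\cite{three} are optimal for graphs of bounded degree, in
every proper minor-closed class that includes the planar graphs
(Corollary~\ref{cor-minor}).

In Section~\ref{sec-row}, we leave the minor-closed classes and ask whether the
theorem of Ding and Oporowski has any analogue for products with a path.
It does not: there are graphs of maximum degree four contained in
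$H_0\boxtimes P$ with $\tw(H_0)\le t+6$ for which no constant~$c$ brings the
treewidth down to~$t$ (Theorem~\ref{thm-row}).

\section{Preliminaries}\label{sec-prelim}

This section develops the tools shared by the two lower bounds.
For a positive integer~$\ell$, a graph~$G^*$ is an \emph{$\ell$-inflation} of a
graph~$G$ if~$V(G^*)$ is partitioned into \emph{clusters}, one for each vertex
of~$G$, such that each cluster induces a connected subgraph with at most~$\ell$
vertices, and the clusters of adjacent vertices of~$G$ are joined by an edge.
Inflations only serve to decrease the degree and increase the girth; on a first
reading, one can take $\ell=1$ and~$G^*=G$.

Throughout the section, $c$, $\ell$ and~$t$ are positive integers, $G^*$ is an
$\ell$-inflation of~$G$, and the maps~$\eta$ and~$\lambda$ show that~$G^*$ is
contained in $H\boxtimes P\boxtimes K_c$, where $\tw(H)\le t$. We set
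\[\sigma\coloneqq 2c\ell(t+1)\qquad\text{and}\qquad k\coloneqq 16\sigma,\]
and we let~$\rho$ be the least positive integer such that
\begin{equation}\label{eq-rho}
2^\rho>4\sigma(\rho+2).
\end{equation}
The inequality remains true when~$\rho$ is replaced by any larger integer.
These three constants depend only on~$c$, $\ell$ and~$t$, so we are free to use
them when we construct~$G$.

\subsection{Regions}

Adding edges if necessary, we can assume that~$H$ is connected and chordal.
We fix an ordering of~$V(H)$ in which the earlier neighbors of each vertex form a
clique; this clique has at most~$t$ vertices.

We define \emph{regions} recursively. The set~$V(H)$ is a region. The
\emph{pivot} of a region~$D$ is its first vertex~$p$, and the vertex sets of the
components of $H[D]-p$ are regions, called the \emph{children} of~$D$. The
\emph{boundary}~$\partial D$ is the set of vertices outside~$D$ with a neighbor
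in~$D$. The following facts are standard.

\begin{lemma}\label{lemma-regions}
Let~$D$ be a region with pivot~$p$.
\begin{itemize}
\item[(i)] $|\partial D|\le t$.
\item[(ii)] If~$E$ is a child of~$D$, then $p\in\partial E\setminus\partial D$.
\item[(iii)] If $E\subseteq E'\subseteq D$ are regions, then
$\partial E\cap\partial D\subseteq\partial E'$.
\end{itemize}
\end{lemma}
\begin{proof}
Each child~$E$ of~$D$ satisfies $\partial E\subseteq\partial D\cup\{p\}$. By
induction, the boundary of every region precedes its pivot. Let $y\in\partial D$,
and take a shortest path from~$y$ to~$p$ in $H[D\cup\{y\}]$. If it had an internal
vertex, then its latest vertex would be internal and would have two non-adjacent
earlier neighbors. Hence~$y$ is an earlier neighbor of~$p$, which gives~(i).
Part~(ii) holds since~$H[D]$ is connected. Finally, a vertex of
$\partial E\cap\partial D$ lies outside~$E'$ and has a neighbor in~$E'$.
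\end{proof}

We transfer the regions to~$G$. For a region~$D$ with pivot~$p$, let~$U_D$ be the
set of vertices of~$G$ whose whole cluster is mapped by~$\eta$ into~$D$, and
let~$S_D$ be the set of vertices of~$G$ whose cluster has a vertex mapped into
$\partial D\cup\{p\}$. Note that $U_{V(H)}=V(G)$, and that the sets~$U_E$ for the
children~$E$ of~$D$ are pairwise disjoint subsets of~$U_D$.

\begin{lemma}\label{lemma-sep}
Let~$D$ be a region.
\begin{itemize}
\item[(i)] For every integer $i\ge0$, each ball of radius~$i$ in~$G$ contains at
most $\sigma(i+1)$ vertices of~$S_D$.
\item[(ii)] Each connected subgraph of $G-S_D$ is either disjoint from~$U_D$ or
contained in~$U_E$ for a child~$E$ of~$D$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a vertex~$v^*$ in the cluster of the center of the ball. Every vertex in a
cluster of the ball is joined to~$v^*$ by a path that uses at most~$i+1$
clusters. Thus~$\lambda$ takes fewer than $2\ell(i+1)$ values on these clusters,
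and each vertex of~$H$ is the image of at most $2c\ell(i+1)$ of their vertices.
Part~(i) now follows from Lemma~\ref{lemma-regions}(i).

For~(ii), let~$p$ be the pivot of~$D$. The clusters of the subgraph are mapped
into a single component of $H-(\partial D\cup\{p\})$. This component is either a
child of~$D$ or disjoint from~$D$.
\end{proof}

Each time its boundary is replaced, a region retreats by one step from the
vertices it has already lost. We need a local version of this fact, which
tolerates boundary vertices that persist.

\begin{lemma}\label{lemma-retreat}
Let $D_0\supseteq D_1\supseteq\dotsb\supseteq D_r$ be regions, and let~$W$ be a
path in~$G$ with at most~$r/\ell$ edges and with an end in~$U_{D_r}$. Suppose that
for each $i\in\{1,\dotsc,r\}$, no vertex in the clusters of~$W$ is mapped into
$\partial D_{i-1}\cap\partial D_i$. Then $V(W)\subseteq U_{D_0}$.
\end{lemma}
\begin{proof}
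Every vertex in the clusters of~$W$ can be reached from the cluster of that end
by a path of length at most~$r$ inside these clusters. Suppose that a vertex of
such a path is mapped into~$D_i$, where~$i\ge1$. The next one is then mapped into
$D_i\cup\partial D_i$, which is a subset of $D_{i-1}\cup\partial D_{i-1}$. It is
not mapped into $\partial D_{i-1}\cap\partial D_i$, so it is mapped
into~$D_{i-1}$. As the path starts with a vertex mapped into~$D_r$, it ends with
one mapped into~$D_0$.
\end{proof}

\subsection{Strips and crowns}

Let~$n\ge2^\rho$ be a power of two. A \emph{strip} is a grid with~$n$ rows whose
number of columns is a multiple of~$n$. We divide it into consecutive
$n\times n$ grids, called \emph{blocks}. An \emph{interval} is a non-empty set of
consecutive blocks of one strip. For the rest of this section, we assume that
\begin{equation}\label{eq-frame}
\text{$G$ has radius less than~$4n$,}
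\end{equation}
and that a collection of vertex-disjoint strips in~$G$ is given.

A region~$D$ \emph{holds} a block if more than half of the columns of the block
are contained in~$U_D$, and it \emph{misses} the block if more than half of them
are disjoint from~$U_D$. It holds or misses a set of blocks if it does so for
every block in the set. Because of~\eqref{eq-frame}, a part can cut across only a
few blocks, however many blocks there are.

\begin{lemma}\label{lemma-step}
For every region~$D$, there is a set~$Z_D$ of at most~$k$ blocks such that for
every interval~$I$ disjoint from~$Z_D$, either~$D$ misses~$I$, or one child
of~$D$ holds~$I$ and all other children of~$D$ miss~$I$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma-sep}(i) and~\eqref{eq-frame}, we have $|S_D|\le4\sigma n$.
Let~$Z_D$ consist of the blocks containing at least~$n/4$ vertices of~$S_D$, so
that $|Z_D|\le16\sigma=k$. In each block of~$I$, more than three quarters of the
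rows and of the columns avoid~$S_D$, and these rows and columns form a connected
subgraph. For two consecutive blocks of~$I$, some row avoids~$S_D$ in both.
Hence, one connected subgraph of $G-S_D$ contains more than half of the columns
of every block of~$I$, and we can apply Lemma~\ref{lemma-sep}(ii) to it.
\end{proof}

In particular, if~$D$ holds at least one block of such an interval~$I$, then a
child of~$D$ holds all of~$I$. Descending far enough, we therefore see any large
set of blocks being split.

\begin{lemma}\label{lemma-split}
Suppose that a region~$D$ holds a non-empty set~$J$ of blocks. Then there is a
set~$Z$ of at most~$k$ blocks with the following property. For every family~$\II$
of intervals contained in $J\setminus Z$ that covers more than half of~$J$, there
is a region $E\subseteq D$ such that each member of~$\II$ is held or missed
by~$E$, and both cases occur.
\end{lemma}
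\begin{proof}
Let $D'\subseteq D$ be a minimal region that holds more than half of the blocks
of~$J$, and set $Z\coloneqq Z_{D'}$. Some member of~$\II$ has a block held
by~$D'$, so this member is held by a child~$E$ of~$D'$. By
Lemma~\ref{lemma-step}, each member of~$\II$ is held or missed by~$E$. By the
minimality of~$D'$, they are not all held.
\end{proof}

A \emph{crown} of an interval~$I$ is a complete binary tree in~$G$ whose leaves
are exactly the top ends, or exactly the bottom ends, of the columns of~$I$. Its
height is at least~$\rho$, since $n\ge2^\rho$. The next lemma is where we use the
weights of Dvo\v{r}\'ak and Sereni~\cite{fragility}.

\begin{lemma}\label{lemma-crown}
Let~$F$ be a crown of an interval~$I$, and let~$D$ be a region. If~$D$ holds~$I$,
then some vertex of depth~$\rho$ in~$F$ belongs to~$U_D$. If~$D$ misses~$I$, then
some vertex of depth~$\rho$ in~$F$ does not belong to~$U_D$.
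\end{lemma}
\begin{proof}
Give weight~$2^{-i}$ to each vertex of depth~$i$ in~$F$. By
Lemma~\ref{lemma-sep}(i) and~\eqref{eq-rho}, the vertices of~$S_D$ of depth at
least~$\rho$ have total weight at most
\[\sum_{i\ge\rho}\sigma(i+1)2^{-i}=2\sigma(\rho+2)2^{-\rho}<\frac12.\]
The weight of a vertex is the fraction of the leaves that descend from it.
Hence, for more than half of the leaves, the path from the leaf to its ancestor
of depth~$\rho$ avoids~$S_D$. By Lemma~\ref{lemma-sep}(ii), each such path is
contained in~$U_D$ or disjoint from it. If~$D$ holds~$I$, then more than half of
the leaves are in~$U_D$, so one of these paths is contained in~$U_D$. If~$D$
misses~$I$, then in the same way one of them is disjoint from~$U_D$.
\end{proof}

\section{Planar graphs}\label{sec-planar}

In this section $t=2$, and the integers~$c$ and~$\ell$ are fixed. We use the
constants
\begin{align*}
r&\coloneqq\ell(2\rho+4), & m&\coloneqq(2k+2)^r,
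& \kappa&\coloneqq\lceil\log_2(2k+1)\rceil,\\
q&\coloneqq2m+\kappa, & d&\coloneqq(k+2)q+\rho, & h&\coloneqq2dr.
\end{align*}
Let~$n$ be the least power of two such that $n\ge(2k+1)^2\,2^{h+2}$.

A \emph{tower} is the plane graph built as follows. Start with a strip
of~$2^{h+2}$ blocks. Above the strip, add a crown of the whole strip, called the
\emph{upper tree}, and join every two consecutive vertices on each of its
non-leaf levels by an edge. Below each block, add a crown of that block, called
its \emph{lower crown}. Finally, join the roots of the lower crowns of
consecutive blocks; the resulting path is the \emph{base} of the tower.

A \emph{node} is a vertex~$v$ of the upper tree with at least~$n$ leaves below
it. The subtree rooted at~$v$ is then a crown of an interval~$I(v)$. This
interval has~$2^s$ blocks for an integer~$s\ge0$, the \emph{rank} of~$v$. The four
nodes of rank~$h$ divide the strip, and hence also the base, into four
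\emph{quarters}.

The base lies on the outer face. We can therefore draw the tower in a square so
that the vertices of the base lie on the boundary, with one quarter on each side.
Arrange $(2k+1)^2$ disjoint copies of this drawing in a $(2k+1)\times(2k+1)$
array. For every two neighboring squares, join the two quarters that face each
other by a non-crossing perfect matching between their base vertices. We say that
two blocks are \emph{opposite} if the roots of their lower crowns are matched.
Let~$G$ be the resulting graph.

\begin{observation}\label{obs-planar}
The graph~$G$ is planar, has maximum degree at most five, and has radius less
than~$4n$.
\end{observation}

\noindent
For the last claim, note that $h+2\le\log_2n$. Every vertex is thus at distance
less than $n+3\log_2n$ from a base, and the bases together with the matchings
form a connected graph with at most~$n$ vertices.

Suppose now that an $\ell$-inflation of~$G$ is contained in
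$H\boxtimes P\boxtimes K_c$ with $\tw(H)\le2$, so that the results of
Section~\ref{sec-prelim} apply. Our goal is to force both vertices of a boundary
to be replaced, while the region keeps a node of large rank. We first show that
the upper tree is eventually cut at many scales at once.

\begin{lemma}\label{lemma-scales}
Let~$u$ be a node of rank at least~$d$, and let~$D$ be a region that
holds~$I(u)$. Then there are a region $E\subseteq D$, an interval~$I$ held
by~$E$, and nodes $x_1,\dotsc,x_m,y_1,\dotsc,y_m$ such that
\begin{itemize}
\item[(i)] $I(x_1),\dotsc,I(x_m)$ are pairwise disjoint subsets of~$I$;
\item[(ii)] $E$ misses $I(y_1),\dotsc,I(y_m)$; and
\item[(iii)] for each $a\in\{1,\dotsc,m\}$, the nodes~$x_a$ and~$y_a$ are joined
by a path of length at most four consisting of descendants of~$u$ that are at
most $d-\rho$ levels below~$u$.
\end{itemize}
\end{lemma}
\begin{proof}
Let~$j$ be the rank of~$u$, and let~$Z$ be the set given by
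Lemma~\ref{lemma-split} for $J\coloneqq I(u)$. Call the maximal intervals in
$J\setminus Z$ \emph{segments}; there are at most~$k+1$ of them. For
$i\in\{0,\dotsc,k+2\}$, set $L_i\coloneqq2^{j-iq}$, which is a positive integer.
By the pigeonhole principle, there is $i\in\{0,\dotsc,k+1\}$ such that the number
of blocks of no segment lies in $(L_{i+1},L_i]$. Say that a segment is
\emph{long} if it has more than~$L_i$ blocks, and set
$s_0\coloneqq j-(i+1)q+\kappa$. The number of blocks of~$J$ outside the long
segments is at most
\[k+(k+1)L_{i+1}\le2^\kappa L_{i+1}=2^{s_0}<|J|/2.\]
By Lemma~\ref{lemma-split}, there is a region $E\subseteq D$ that holds or misses
each long segment, with both cases occurring. Hence, there are two consecutive
long segments~$I$ and~$I'$ such that~$E$ holds~$I$ and misses~$I'$. At
most~$2^{s_0}$ blocks lie between them.

Number the blocks of~$I$ by $1,2,\dotsc$, starting from the end that faces~$I'$.
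For $a\in\{1,\dotsc,m\}$, let $s\coloneqq s_0+2(a-1)$, and note that
$2^{s+2}\le2^{s_0+2m}=L_i$. Among the nodes~$x$ of rank~$s$ with
$I(x)\subseteq I$, let~$x_a$ be the second closest to~$I'$. The blocks
of~$I(x_a)$ have numbers strictly between~$2^s$ and $3\cdot2^s$, which gives~(i).
Among the nodes~$y$ of rank~$s$ with $I(y)\subseteq I'$, let~$y_a$ be the closest
to~$I$, so that~(ii) holds. Fewer than $2\cdot2^s+2^{s_0}+2^s\le4\cdot2^s$ blocks
lie between~$I(x_a)$ and~$I(y_a)$. Thus at most three nodes lie between~$x_a$
and~$y_a$ on their level. Since $j-s\le(k+2)q=d-\rho$, we obtain~(iii).
\end{proof}

If one boundary vertex stays forever, then the other one changes at every step.
We now show that the region cannot retreat this quickly from all the
nodes~$y_a$.

\begin{lemma}\label{lemma-round}
Let~$v$ be a node of rank $j\ge2d$, and let~$D$ be a region that holds~$I(v)$.
Then there are a region $D'\subseteq D$ and a descendant~$v'$ of~$v$ of rank at
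least $j-2d$ such that~$D'$ holds~$I(v')$ and
$\partial D'\cap\partial D=\varnothing$.
\end{lemma}
\begin{proof}
The ball of radius~$2d$ around~$v$ contains at most $\sigma(2d+1)$ vertices
of~$S_D$, and this is less than~$2^d$ by~\eqref{eq-rho}. Therefore, one of
the~$2^d$ descendants~$u$ of~$v$ of rank $j-d$ has the following property:
\begin{equation}\label{eq-clean}
\text{$S_D$ avoids~$u$ and its descendants at most~$d$ levels below it.}
\end{equation}
Apply Lemma~\ref{lemma-scales} to~$u$ and~$D$, and let~$E_0$ be the region that it
gives.

We construct regions $E_1,\dotsc,E_r$, each a child of the previous one, such
that~$E_i$ holds an interval containing at least $(2k+2)^{r-i}$ of the sets
$I(x_1),\dotsc,I(x_m)$. This condition is true for~$i=0$. Suppose that $i<r$ and
that~$E_i$ holds an interval containing $N\ge2k+2$ of these sets. Removing the
blocks of~$Z_{E_i}$ destroys at most~$k$ of the sets and leaves at most~$k+1$
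intervals. One of them contains at least $(N-k)/(k+1)\ge N/(2k+2)$ of the sets,
and by Lemma~\ref{lemma-step} it is held by a child~$E_{i+1}$ of~$E_i$.

In the end, $E_r$ holds~$I(x_a)$ for some~$a$. We set $D'\coloneqq E_r$ and
$v'\coloneqq x_a$; the rank of~$x_a$ is at least $j-2d$. Suppose for a
contradiction that there is a vertex $z\in\partial E_r\cap\partial D$. By
Lemma~\ref{lemma-regions}(iii), it belongs to each of
$\partial E_0,\dotsc,\partial E_r$. For $i\ge1$, the set~$\partial E_i$ has at
most two elements, and one of them is the pivot of~$E_{i-1}$, which is not
in~$\partial E_{i-1}$. Hence,
\[\partial E_{i-1}\cap\partial E_i=\{z\}\qquad\text{for each $i\in\{1,\dotsc,r\}$.}\]
By Lemma~\ref{lemma-crown}, some descendant of~$x_a$ that is~$\rho$ levels below
it belongs to~$U_{E_r}$, and some descendant of~$y_a$ that is~$\rho$ levels below
it does not belong to~$U_{E_0}$. By Lemma~\ref{lemma-scales}(iii)
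and~\eqref{eq-clean}, these two vertices are joined by a path~$W$ of length at
most $2\rho+4=r/\ell$ that avoids~$S_D$. In particular, no vertex in the clusters
of~$W$ is mapped to~$z$. This contradicts Lemma~\ref{lemma-retreat}.
\end{proof}

\noindent
It remains to repeat this step next to a tower that has already been lost.

\begin{theorem}\label{thm-planar}
For all positive integers~$c$ and~$g$, there is a planar graph of maximum degree
three and girth at least~$g$ that is not contained in $H\boxtimes P\boxtimes K_c$
for any graph~$H$ of treewidth at most two and any path~$P$. For fixed~$g$ and
$c\ge2$, it has at most $2^{2^{O(\log^2c)}}$ vertices.
\end{theorem}
\begin{proof}
Construct~$G$ as above with $\ell\coloneqq10g$. Replace each vertex of degree four
or five by a path with two or three vertices, keeping the graph plane and making
the maximum degree three. Then subdivide every edge~$g$ times. The resulting
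graph~$G^*$ is planar and has girth at least~$g$. Assigning the vertices that
subdivide an edge to the cluster of one of its ends, we obtain clusters with at
most $3+7g$ vertices, so~$G^*$ is an $\ell$-inflation of~$G$. For fixed~$g$, we
have $k=O(c)$ and $r=O(\log c)$, and thus $h=2^{O(\log^2c)}$. As~$G^*$
has~$O(n^3)$ vertices, the bound on its order follows.

Suppose that~$G^*$ is contained in $H\boxtimes P\boxtimes K_c$ with $\tw(H)\le2$.
The region~$V(H)$ holds the set~$J$ of all blocks; let~$Z$ be the set given by
Lemma~\ref{lemma-split}. At least~$k+1$ rows and at least~$k+1$ columns of the
array of towers contain no block of~$Z$. The towers in these rows and columns
form a connected subset of the array, and their strips cover more than half
of~$J$. Hence, there are a region~$D_0$ and two neighboring towers such
that~$D_0$ holds the strip of the first and misses the strip of the second.

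Let~$v_0$ be the node of rank~$h$ in the first tower whose quarter faces the
second tower. Since $h=2dr$, we can apply Lemma~\ref{lemma-round} $r$~times,
starting from~$v_0$ and~$D_0$. We obtain regions
$D_0\supseteq D_1\supseteq\dotsb\supseteq D_r$ with
$\partial D_{i-1}\cap\partial D_i=\varnothing$ for each $i\in\{1,\dotsc,r\}$, such
that~$D_r$ holds a block~$B\in I(v_0)$. The block~$B'$ opposite to~$B$ is missed
by~$D_0$. By Lemma~\ref{lemma-crown}, the lower crown of~$B$ has a vertex of
depth~$\rho$ in~$U_{D_r}$, and the lower crown of~$B'$ has a vertex of
depth~$\rho$ outside~$U_{D_0}$. These vertices are joined by a path of length
$2\rho+1\le r/\ell$, which contradicts Lemma~\ref{lemma-retreat}.
\end{proof}

For a class~$\GG$ of graphs and an integer~$\Delta$, let $\tau(\GG,\Delta)$ be the
least~$t$ for which there is a constant~$c$ such that every graph in~$\GG$ of
maximum degree at most~$\Delta$ is contained in $H\boxtimes P\boxtimes K_c$ with
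$\tw(H)\le t$. For minor-closed classes, this value is never equal to two.

\begin{corollary}\label{cor-minor}
Let~$\GG$ be a proper minor-closed class and let $\Delta\ge3$. If~$\GG$ includes
all planar graphs, then $\tau(\GG,\Delta)=3$. Otherwise, $\tau(\GG,\Delta)\le1$.
\end{corollary}
\begin{proof}
The main result of~\cite{three} states that $\tau(\GG,\Delta)\le3$, and in the
first case Theorem~\ref{thm-planar} gives equality. In the second case, $\GG$ has
bounded treewidth~\cite{grid}, so its graphs of maximum degree at most~$\Delta$
are contained in products $T\boxtimes K_c$ with~$T$ a tree and~$c$
bounded~\cite{ding}.
\end{proof}

\section{Graphs of bounded row treewidth}\label{sec-row}

The \emph{row treewidth} of a graph~$G$ is the least treewidth of a graph~$H_0$
such that~$G$ is contained in $H_0\boxtimes P$ for a path~$P$. When we do not
have to keep the graph planar, the argument of the previous section can be nested
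any number of times, and each level of nesting removes one more persistent vertex
from the boundary. In this section, $c$ and~$t$ are arbitrary, $\ell=1$, and
$r\coloneqq2\rho+2$.

A \emph{pattern} consists of a strip, a crown above each of its blocks, and
possibly some \emph{extra} vertices, which are adjacent only to one another and
to roots of the crowns. We describe patterns without reference to~$n$, which we
choose at the very end. Some blocks are declared to be \emph{slots}; no extra
vertex is attached to their crowns. To \emph{concatenate} patterns, we place
their strips side by side and join the corresponding rows. For patterns~$T$
and~$X$, the pattern~$T[X]$ is obtained by replacing each slot of~$T$, together
with its crown, by a copy of~$X$. The slots of~$T[X]$ are those of the copies
of~$X$.

We define patterns $T_1,T_2,\dotsc$ recursively. The pattern~$T_1$ consists
of~$k+1$ slots. Let~$Q$ consist of a slot followed by one more block, called a
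\emph{port}. Given~$T_j$, let
\[Y\coloneqq T_j[T_j[\dotsb T_j[Q]\dotsb]],\]
where~$T_j$ appears~$r$ times. By the ports of~$Y$, we mean the ports of these
innermost copies of~$Q$. To build a \emph{unit}, we concatenate copies~$Y_{a,b}$
of~$Y$ for $a,b\in\{1,\dotsc,2k+1\}$ in lexicographic order. For all $a<b$ and
each port of~$Y$, we add a vertex adjacent to the roots of the crowns of this
port in~$Y_{a,b}$ and in~$Y_{b,a}$. We join all these new vertices into a path,
the \emph{rail} of the unit. Let~$z$ be the number of vertices of the rail, and
choose~$e$ so that
\begin{equation}\label{eq-e}
2^e>\sigma(e+z+\rho+1).
\end{equation}
The pattern~$T_{j+1}$ is the concatenation of~$2^e$ units, together with a
complete binary tree of height~$e$ whose leaves are, from left to right, the
first vertices of their rails.

Let~$\nu$ be the total number of blocks and extra vertices of~$T_{t+1}$, and
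let~$G$ be the graph~$T_{t+1}$ for $n\coloneqq2^p$, where $p\ge\max(\nu,\rho)$ is
large. Note that~$G$ has maximum degree at most four. Every vertex is at distance
at most $n+p+\nu$ from the root of a crown, and the roots of the crowns of
consecutive blocks are at distance at most~$2p+1$. We can thus choose~$p$ so
that~\eqref{eq-frame} holds.

\begin{lemma}\label{lemma-rowtw}
The graph~$G$ has row treewidth at most~$t+6$.
\end{lemma}
\begin{proof}
For a pattern~$X$, let~$\widehat X$ be obtained by contracting each column of the
strip and each rail to a single vertex. We first show that~$G$ is contained in
$\widehat G\boxtimes P$. Let~$\lambda$ take the values $0,-1,\dotsc,1-n$ on the
rows of the strip, from the top down, and the values $0,1,2,\dotsc$ along each
rail. If a crown is attached to a rail vertex with value~$y$, then we give the
value $\max(y-i,0)$ to its vertices of depth~$i$. This agrees with the value on
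the top row, since $y\le\nu\le p$. All other vertices get the value~$0$. The
values of adjacent vertices differ by at most one, and~$\lambda$ is injective on
every contracted set, as required.

Call the first and the last column of~$X$ its \emph{terminals}, and let~$w(X)$ be
the treewidth of~$\widehat X$ with an edge added between the terminals. We prove
that $w(T_j)\le j+5$, using three facts.

First, a concatenation of patterns~$X_i$ satisfies $w\le\max(2,\max_iw(X_i))$,
as we can glue the graphs~$\widehat X_i$ onto edges of a cycle. Second,
$w(T[X])\le\max(w(T),w(X))$. Indeed, a slot is attached to the rest
of~$\widehat T$ only through its first and last column, so we can contract it to
an edge between them and glue~$\widehat X$ onto this edge.

Third, consider disjoint graphs $A_1,\dotsc,A_{2^f}$, each with a left, a right
and a top vertex (not necessarily distinct), and each with a tree decomposition
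of width at most~$w_0$ in which these three vertices share a bag. Join the right
vertex of each~$A_i$ to the left vertex of~$A_{i+1}$, and add a complete binary
tree whose leaves are the top vertices, in order. The resulting graph has a tree
decomposition of width at most $\max(w_0,6)$ in which the root of the tree, the
left vertex of~$A_1$ and the right vertex of~$A_{2^f}$ share a bag. This follows
by induction on~$f$: link the decompositions of the two halves through a bag
consisting of the root and the three distinguished vertices of each half.

By the third fact applied to single vertices, a block with its crown has
$w\le6$, and hence $w(T_1)\le6$ and $w(Q)\le6$. If $w(T_j)\le j+5$, then by the
first two facts, $Y$ and the concatenation of the copies~$Y_{a,b}$ also have
$w\le j+5$. Adding the contracted rail to all bags gives a decomposition of the
contracted unit of width at most $j+6$, in which the rail and the two terminals
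share a bag. The third fact now gives $w(T_{j+1})\le j+6$.
\end{proof}

Suppose that~$G$ is contained in $H\boxtimes P\boxtimes K_c$ with $\tw(H)\le t$.
We say that a region holds a copy of a pattern in~$G$ if it holds all its blocks.

\begin{lemma}\label{lemma-nest}
Let $j\in\{1,\dotsc,t+1\}$, let~$X$ be a pattern, and suppose that a region~$D$
holds a copy of~$T_j[X]$ in~$G$. Then there is a region $E\subseteq D$ that holds
one of the copies of~$X$ that replaced the slots, and satisfies
$|\partial E\cap\partial D|\le t-j$.
\end{lemma}
\begin{proof}
We use induction on~$j$. For $j=1$, one of the~$k+1$ copies of~$X$ has no block
in~$Z_D$, so it is held by a child~$E$ of~$D$. By Lemma~\ref{lemma-regions}, we
have $|\partial E\cap\partial D|\le t-1$.

Suppose that the claim is true for some $j\le t$, and that~$D$ holds a copy
of~$T_{j+1}[X]$. For each of its~$2^e$ units, consider the rail together with the
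vertices of depth at most~$\rho$ in the crowns attached to it. These sets are
pairwise disjoint and lie in a ball of radius $e+z+\rho$. By
Lemma~\ref{lemma-sep}(i) and~\eqref{eq-e}, we can fix a unit for which this set
avoids~$S_D$.

Let~$J_a$ be the interval formed by the blocks of
$Y_{a,1}[X],\dotsc,Y_{a,2k+1}[X]$ in this unit. The intervals
$J_1,\dotsc,J_{2k+1}$ have the same size, and any set of at most~$k$ blocks is
disjoint from more than half of them. By Lemma~\ref{lemma-split}, there are a
region $E_0\subseteq D$ and distinct indices~$a$ and~$b$ such that~$E_0$
holds~$J_a$ and misses~$J_b$. Applying the induction hypothesis~$r$ times
inside~$Y_{a,b}[X]$, we obtain regions
$E_0\supseteq E_1\supseteq\dotsb\supseteq E_r$ such that~$E_r$ holds one of the
innermost copies of~$Q[X]$, and
\[|\partial E_{i-1}\cap\partial E_i|\le t-j\qquad\text{for each $i\in\{1,\dotsc,r\}$.}\]
In particular, $E_r$ holds a copy of~$X$ and the port next to it, while~$E_0$
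misses the corresponding port of~$Y_{b,a}[X]$. By Lemma~\ref{lemma-crown}, there
is a path~$W$ of length $2\rho+2=r$ from a vertex in~$U_{E_r}$ to a vertex
outside~$U_{E_0}$, passing through the crowns of these two ports and one vertex
of the rail. By the choice of the unit, $W$ avoids~$S_D$.

Let $A\coloneqq\partial E_r\cap\partial D$. By Lemma~\ref{lemma-regions}(iii), the
set~$A$ is contained in each of $\partial E_0,\dotsc,\partial E_r$. If
$|A|\ge t-j$, then $\partial E_{i-1}\cap\partial E_i=A$ for each~$i$. No vertex
of~$W$ is mapped into~$A$, so this contradicts Lemma~\ref{lemma-retreat}. Hence
$|A|\le t-j-1$, and we can set $E\coloneqq E_r$.
\end{proof}

For $j=t+1$, the conclusion of Lemma~\ref{lemma-nest} is impossible. However, its
assumption is satisfied when~$X$ is a single slot and $D=V(H)$. So~$G$ is
contained in no such product, and together with Lemma~\ref{lemma-rowtw} this
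proves the following.

\begin{theorem}\label{thm-row}
For all positive integers~$t$ and~$c$, there is a graph of maximum degree at most
four and row treewidth at most~$t+6$ that is not contained in
$H\boxtimes P\boxtimes K_c$ for any graph~$H$ of treewidth at most~$t$ and any
path~$P$.
\end{theorem}

Thus, for graphs of bounded degree in general, a clique factor of bounded size
lowers the treewidth by at most an additive constant; we do not know the best
value of this constant. The planar case also leaves a quantitative question.
Theorem~\ref{thm-planar} shows that treewidth two requires
$c\ge2^{\Omega(\sqrt{\log\log N})}$ for some $N$-vertex planar graphs of maximum
degree three, and we do not know how fast~$c$ really has to grow.

\end{document}
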